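\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\ind{\mathrm{ind}}
\def\id{\mathrm{id}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{rem}[thry]{Remark}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}
\newtheorem{lm}[thry]{Lemma}

\begin{document}

\title{A regularity threshold for the removal of zeros of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an isolated zero of index $0$ cannot always be removed by a $C^2$-small perturbation. Our main result computes the least number of non-degenerate zeros of a $C^2$-small perturbation for a family of polynomial vector fields on $\R^4$; this number exceeds the absolute value of the index by an arbitrarily large amount. We also construct non-removable zeros of class $C^r$ in $\R^3$ for every integer $r\geq 2$. The threshold is sharp: in the $C^{1,\alpha}$ topology, $\alpha<1$, the index is the only obstruction. The last section treats homotopies, vector fields on closed manifolds and fixed points.
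\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A basic question about a system of $n$ real equations in $n$ unknowns is which of its solutions survive a small change of the equations. For uniformly small changes degree theory gives the full answer: an isolated zero can be removed if and only if its index vanishes. In dynamics and in bifurcation theory, however, perturbations have to be small together with their derivatives. This leads to the following classical problem.
\\ \\
{\bf Problem.} {\it Let $f$ be a vector field of class $C^r$ with an isolated zero of index $0$. Is $f$ a $C^r$-limit of vector fields which do not vanish near this point?}
\\

The problem goes back at least to the 1974 Warwick symposium, see \cite{PP} and \cite{ST}. Removal theorems with estimates on derivatives were obtained by Simon and Titus \cite{ST}, who treated $C^1$ perturbations, and by Anker \cite{A}. More recently Coffman and Lebl \cite{CL} studied removal by a homotopy. They constructed semialgebraic and H\"older continuous homotopies, and left open whether a smooth map always admits a smooth one. We do not know of a published counterexample to either question.

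In this article we answer the Problem negatively for every integer $r\geq 2$ in every dimension $n\geq 3$, and we show that $2$ is the exact threshold. The obstruction is a {\it second degree}. The quadratic part of $f$ may vanish along a cone, around which the higher order terms can wind as often as one likes. A perturbation has a natural scale, and at this scale its winding number is bounded by a constant which depends only on the leading terms. Between this scale and the scale $1$ the winding number can change only by jumping across zeros.

The article is organized as follows. In the first section we introduce the {\it persistence number} $\nu_r(f)$ of an isolated zero. It is the least number of zeros which occurs for arbitrarily $C^r$-small perturbations with non-degenerate zeros. One always has $\nu_r(f)\geq|\ind(f)|$, and the zero is removable in the $C^r$ topology precisely when $\nu_r(f)=0$. A cut-off argument shows that
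$$\nu_{1,\alpha}(f)=|\ind(f)|\quad\hbox{for all }\alpha<1$$
when $f$ is of class $C^2$. This is a mild refinement of the $C^1$ results quoted above.

The second section deals with the maps
$$f_{p,q}:\C^2\to\C^2\ ,\qquad f_{p,q}(z,w)=(zw+z^p+w^q,\ \bar z w)\ ,$$
regarded as polynomial vector fields on $\R^4$. Our main result is (see Theorem \ref{main}):
\\ \\
{\bf Theorem} (Persistence formula) {\it Let $p,q\geq 4$. The origin is the only zero of $f_{p,q}$, and:
\begin{enumerate}
\item $\ind(f_{p,q})=p-q$.
\item A map with non-degenerate zeros which is sufficiently $C^2$-close to $f_{p,q}$ has at least $p-3$ zeros of index $+1$ and at least $q-3$ zeros of index $-1$.
\item $\nu_r(f_{p,q})=p+q-6$ for $2\leq r\leq\infty$.
\item Every integer $N\geq p+q-6$ with $N\equiv p+q$ (mod $2$) is the number of zeros of arbitrarily $C^2$-small perturbations with non-degenerate zeros.
\end{enumerate}}
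\vspace{2mm}

In particular the quartic field $f_{4,4}$ has a zero of index $0$ which no $C^2$-small perturbation removes. Multiplying by an identity map one gets polynomial examples in all dimensions $n\geq 4$. The quadratic part of $f_{p,q}$ defines two planes meeting in a point, a classical rigid singularity (compare \cite{R}). This rigidity explains the choice of the example, but the proof does not use deformation theory.

The second result of this section (Theorem \ref{three}) concerns dimension three: for all integers $r\geq 2$ and $N$ there is a vector field $F$ of class $C^r$ on $\R^3$ with $\ind(F)=0$ and $\nu_r(F)\geq N$. These fields are only finitely differentiable. We make no claim about $C^\infty$ fields in $\R^3$, nor about the case $n=2$, $r\geq 2$.

In the third section we apply these results to the question of Coffman and Lebl, to closed manifolds, and to fixed points of diffeomorphisms.

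\section{Degrees and persistent zeros}

Let $B\subset\R^n$ be a closed ball centered at $0$, and let $f:B\to\R^n$ be a map of class $C^r$, $r\geq 1$, whose only zero is the origin. A map $g:B\to \R^n$ will be called {\it regular} if it does not vanish on $\partial B$ and all its zeros are non-degenerate. By Sard's theorem regular maps are dense. The index of a non-degenerate zero is the sign of the Jacobian determinant.

We use two standard facts \cite[Chapter 5]{H}. The indices of the zeros of a regular map add up to its degree on the boundary. Conversely, by Hopf's theorem, a map which is defined and nowhere zero near the boundary of a ball, and has degree $\delta$ there, extends to the ball with exactly $|\delta|$ zeros, all non-degenerate.

\begin{dt}
The $C^r$ persistence number of $f$ is
$$\nu_r(f):=\liminf_{g\to f}\ \#\, g^{-1}(0)\ ,$$
where $g$ runs through the regular maps of class $C^r$, and $g\to f$ in the $C^r$ topology. For $f$ of class $C^2$ we define $\nu_{1,\alpha}(f)$ in the same way, using the $C^{1,\alpha}$ norm.
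\end{dt}

\begin{rem}\label{basic}
The number $\nu_r(f)$ depends only on the germ of $f$, and it does not change if one requires $g=f$ outside a given neighborhood of $0$. It is non-decreasing in $r$, and $\nu_r(f)\geq|\ind(f)|$.
\end{rem}

Indeed, the zeros of $g$ tend to the origin as $g\to f$, and $g-f$ can be cut off in a region where $f\ne0$ without creating zeros. A map without zeros is regular, so $\nu_r(f)>0$ implies that {\it every} map which is $C^r$-close to $f$ has a zero.

We will repeatedly eliminate variables. Write $g=(g',g'')$ on $\R^a\times\R^b$, and let $y=y(x)$ be a solution of $g''(x,y)=0$ along which $D_yg''$ is invertible. We call $\varphi(x):=g'(x,y(x))$ the {\it reduced map}. The zeros of $g$ on the graph of $y$ correspond to the zeros of $\varphi$, and at such a point
\begin{equation}\label{schur}
\det Dg=\det D\varphi\cdot\det D_yg''\ .
\end{equation}
By the implicit function theorem $y$ and $\varphi$ depend continuously on $g$ in the $C^r$ topology, on compact sets. This gives:

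\begin{rem}\label{product}
One has $\ind(f\times\id_{\R^b})=\ind(f)$ and $\nu_r(f\times\id_{\R^b})=\nu_r(f)$.
\end{rem}

Below the $C^2$ topology there is no obstruction except the index. We include the short proof; for $C^1$ perturbations compare \cite{ST}, \cite{A}.

\begin{pr}\label{holder}
If $f$ is of class $C^2$ and $0\leq\alpha<1$, then $\nu_{1,\alpha}(f)=|\ind(f)|$.
\end{pr}

\begin{proof}
Let $c$ be the corank of $Df(0)$. We may suppose $c\geq1$. After a linear change in the target and a $C^2$ change of coordinates in the source we have $f(x,y)=(f'(x,y),y)$ with $x\in\R^c$ and $Df'(0)=0$. The map $F:=f'(\cdot,0)$ has an isolated zero of index $\pm\ind(f)$.

Let $\delta>0$ be small. Choose a $C^2$ map $G$ which agrees with $F$ for $|x|\geq\delta$ and has exactly $|\ind(f)|$ zeros, all non-degenerate. Fix a smooth function $\chi:\R^c\to[0,1]$ with $\chi=0$ for $|x|\leq1$ and $\chi=1$ for $|x|\geq 2$. Put $\chi_\delta(x):=\chi(x/\delta)$ and
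$$\tilde F:=\chi_\delta F+\eta(1-\chi_\delta)G\ ,\qquad \eta>0\ .$$
This map is a positive multiple of $G$ at every point, and equals $\eta G$ for $|x|\leq\delta$. Since the $1$-jet of $F$ vanishes, $(1-\chi_\delta)F$ has $C^1$ norm $O(\delta)$ and $C^2$ norm $O(1)$. Its $C^{1,\alpha}$ norm is therefore $O(\delta^{1-\alpha})$. Choosing first $\delta$ and then $\eta$, we can make $\tilde F-F$ arbitrarily small in $C^{1,\alpha}$. Finally put
$$g:=\big(f'+\kappa(y)(\tilde F-F)(x),\ y\big)\ ,$$
where $\kappa$ is a fixed cut-off function with $\kappa(0)=1$.
\end{proof}

Two derivatives suffice to bound certain winding numbers. This follows from the next lemma.

\begin{lm}\label{rolle}
Let $u$ be a smooth real function on a compact interval or on a circle. Suppose that its zeros have multiplicities at most $r$, with sum $M$. Then any function which is sufficiently $C^r$-close to $u$ has at most $M$ zeros.
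\end{lm}

\begin{proof}
Around a zero of multiplicity $\mu$ choose a compact interval on which $u^{(\mu)}\neq0$. By Rolle's theorem a nearby function has at most $\mu$ zeros there. Away from these intervals $|u|$ has a positive lower bound.
\end{proof}

\begin{co}\label{trig}
Let $P(\theta)=c_0+c_1e^{2i\theta}+c_2e^{-2i\theta}$ with $(c_0,c_1,c_2)\in\C^3\setminus\{0\}$. Any loop $\R/2\pi{\mathbb Z}\to\C\setminus\{0\}$ which is sufficiently $C^2$-close to $P$ has winding number at most $2$.
\end{co}

\begin{proof}
One of $\re P$, $\im P$ is a non-zero function of the form $\lambda+\mu\cos(2\theta-\theta_0)$. Its zeros have multiplicities at most $2$, with sum at most $4$. By Lemma \ref{rolle} a nearby loop meets one of the coordinate axes at most four times. A loop with winding number $k$ meets every line through $0$ at least $2|k|$ times.
\end{proof}

Note that $P$ itself is allowed to vanish.

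\section{Zeros which persist}

\subsection{The maps $f_{p,q}$. Explicit perturbations}

Fix $p,q\geq4$ and a closed ball $B\subset\C^2$ centered at $0$. Put
$$Q(z,w):=(zw,\bar zw)\ ,\qquad f_{p,q}:=Q+(z^p+w^q,0)\ .$$
If the second component of $f_{p,q}$ vanishes, then $z=0$ or $w=0$, and the first component is $w^q$ or $z^p$. So the origin is the only zero.

\begin{rem}\label{star}
For a map $g=(g_1,g_2)$ put $g^*(z,w):=\big(g_1(w,z),\overline{g_2(w,z)}\big)$. The zeros of $g^*$ correspond to those of $g$, with opposite indices, and $f_{p,q}^*=f_{q,p}$.
\end{rem}

\begin{pr}\label{explicit}
For $\varepsilon>0$ consider the map
$$g_\varepsilon(z,w):=\big(zw+z^p+w^q,\ \bar zw+\varepsilon(z+\bar w)\big)\ .$$
If $\varepsilon$ is sufficiently small, then:
\begin{enumerate}
\item Besides the origin, $g_\varepsilon$ has exactly $p+q-6$ zeros in $B$. They are non-degenerate, $p-3$ of them have index $+1$, and $q-3$ have index $-1$.
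\item For sufficiently small $\delta>0$ the map $g_\varepsilon-(\delta,0)$ has no zero near the origin.
\item For every $k\geq1$ there are arbitrarily $C^2$-small perturbations of $g_\varepsilon$, supported near the origin, which replace this zero by $2k$ non-degenerate zeros.
\end{enumerate}
\end{pr}

\begin{proof}
(1) The zeros of $g_\varepsilon$ in $B$ tend to the origin as $\varepsilon\to0$. Consider a zero $(z,w)\ne0$ with $|w|\leq|z|$. The first equation gives $|w|\leq2|z|^2$. The second then gives $|w|=\varepsilon(1+o(1))$, and the first again gives $|z|^{p-1}=\varepsilon(1+o(1))$.

Substitute $z=\varepsilon^{1/(p-1)}Z$, $w=\varepsilon W$, and divide both components by $\varepsilon^{p/(p-1)}$. The zeros under consideration approach the torus $|Z|=|W|=1$, and the rescaled maps converge in $C^1$ on compact sets to
$$(ZW+Z^p,\ \bar ZW+Z)\ .$$
For $Z\neq0$ we eliminate $W=-Z/\bar Z$. In polar coordinates $Z=\sigma e^{i\theta}$ the reduced map is
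$$e^{3i\theta}\big(\sigma^pe^{i(p-3)\theta}-\sigma\big)\ .$$
Its zeros are the $p-3$ roots of $Z^{p-3}=1$. At such a point the derivatives with respect to $\sigma$ and $\theta$ are $(p-1)e^{3i\theta}$ and $i(p-3)e^{3i\theta}$. By (\ref{schur}) these zeros are non-degenerate of index $+1$. Hence $g_\varepsilon$ has exactly $p-3$ non-trivial zeros with $|w|\leq|z|$, all of index $+1$ and all with $|w|<|z|$. The zeros with $|z|\leq|w|$ are found using Remark \ref{star}.
\\ \\
(2) Fix $\varepsilon$. Near the origin the second equation defines a smooth graph $w=-\bar z+O(|z|^2)$, and the reduced map is
$$\varphi(z)=-|z|^2+O(|z|^3)\ .$$
Thus $\re\varphi-\delta<0$ on a neighborhood of $0$ which does not depend on $\delta$.
\\ \\
(3) Fix a cut-off function $\beta:\C\to[0,1]$ with $\beta=1$ for $|z|\leq1$ and $\beta=0$ for $|z|\geq2$. Add to the first component of $g_\varepsilon$ the function
$$\beta(z/\sigma)\big(\delta-i\,\im\varphi(z)+i\eta\,\im z^k\big)\ ,$$
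multiplied by a fixed cut-off function in $w$ which equals $1$ along the relevant part of the graph. The $2$-jet of $\im\varphi$ vanishes. So this perturbation is arbitrarily $C^2$-small if we choose first $\sigma>0$ and then $\delta,\eta>0$ sufficiently small. The real part of the new reduced map vanishes transversally along a convex closed curve around $0$, contained in $\{|z|<\sigma\}$. On this curve the imaginary part is $\eta\,\im z^k$, which has $2k$ simple zeros.
\end{proof}

\subsection{The persistence formula}

\begin{thry}\label{main} (Persistence formula) Let $p,q\geq4$. Then:
\begin{enumerate}
\item $\ind(f_{p,q})=p-q$.
\item Every regular map $g:B\to\C^2$ which is sufficiently $C^2$-close to $f_{p,q}$ has at least $p-3$ zeros of index $+1$ and at least $q-3$ zeros of index $-1$.
\item $\nu_r(f_{p,q})=p+q-6$ for $2\leq r\leq\infty$.
\item For every $N\geq p+q-6$ with $N\equiv p+q$ (mod $2$), every $C^2$ neighborhood of $f_{p,q}$ contains a regular map with exactly $N$ zeros.
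\end{enumerate}
\end{thry}

\begin{proof}
The statements (1), (4), and the inequality $\nu_r\leq p+q-6$ follow from Proposition \ref{explicit}. The opposite inequality follows from (2), so it remains to prove (2).

Suppose that a sequence of regular maps $g=(g_1,g_2)$ violating (2) converges to $f_{p,q}$ in $C^2(B)$. We suppress the sequence index; all limits are taken along the sequence. By (1) the numbers $N_\pm$ of zeros of index $\pm1$ eventually satisfy $N_+-N_-=p-q$. It therefore suffices to show that, along a subsequence, $N_+\geq p-3$ or $N_-\geq q-3$.
\\ \\
{\it Step 1. The center and the scale.} The map $(\partial g_2/\partial\bar z,\ \partial g_2/\partial w)$ converges in $C^1$ to the linear isomorphism $(z,w)\mapsto (w,\bar z)$. Hence it has a zero $a$ with $a\to0$. Put $h(\xi):=g(a+\xi)$, where $\xi=(z,w)$. By the choice of $a$ we can write
$$h=Q+b+A(z)+A'(w)+R\ ,$$
where $b=(b_1,b_2)\in\C^2$, the $1$-jet of $R=(R_1,R_2)$ at $0$ vanishes, and
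$$A(z)=(\alpha_1z+\alpha_2\bar z,\ \alpha_3z)\ ,\qquad A'(w)=(\alpha_1'w+\alpha'_2\bar w,\ \alpha'_3\bar w)\ .$$
The second derivatives of $R_2$ tend to $0$ uniformly. Those of $R_1$ tend to $0$ uniformly on any sequence of balls shrinking to the origin. Define
$$\rho:=|b|^{1/2}+\sum_{k=1}^3\big(|\alpha_k|+|\alpha_k'|\big)\ .$$
Then $\rho\to0$. Moreover $\rho>0$, since otherwise $a$ would be a degenerate zero of $g$. Passing to a subsequence, we may suppose that the rescaled maps $\rho^{-2}h(\rho\,\xi)$ converge in $C^2$ on compact sets to a map
$$G=Q+\hat b+\hat A(z)+\hat A'(w)\qquad\hbox{with}\qquad(\hat b,\hat A,\hat A')\neq0\ .$$
We denote the coefficients of $G$ by $\hat\alpha_k$, $\hat\alpha'_k$, $\hat b_k$.

The normalization of $a$ is compatible with the operation $g\mapsto g^*$ of Remark \ref{star}. This operation interchanges the conditions $\hat A\neq0$ and $\hat A'\ne0$, the exponents $p$ and $q$, and the numbers $N_+$ and $N_-$. So we may assume that either $\hat A\neq0$, or $\hat A=\hat A'=0$ and $\hat b\neq0$. We will prove that $N_+\geq p-3$.
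\\ \\
{\it Step 2. Reduction to an annulus.} Fix $s>0$ such that $B$ contains the polydisc of radius $2s$. Write $h_2=\bar zw+E$. For $|w|\leq|z|\leq s$ we have
$$|E|\leq\rho^2+\rho|z|+\eta|z|^2\ ,\qquad |D_wE|\leq\rho+\eta|z|\ ,$$
with $\eta\to0$. If $\eta\leq1/8$ and $4\rho\leq|z|\leq s$, then $w\mapsto-E(z,w)/\bar z$ is a contraction of the disc $|w|\leq|z|$ into its interior. Hence the equation $h_2=0$ has a unique solution $w(z)$ in this disc. It is of class $C^2$ and satisfies
$$|w(z)|\leq2\rho+\eta|z|\ ,\qquad\det D_wh_2>0\ .$$
Let $\varphi(z):=h_1(z,w(z))$ be the reduced map on the annulus $4\rho\leq|z|\leq s$. By (\ref{schur}) each zero of $\varphi$ gives a zero of $g$ with the same index.

On the circle $|z|=s$ we have $w(z)\to0$, hence $\varphi(z)\to z^p$ uniformly. So the winding number of $\varphi$ on this circle is eventually $p$.
\\ \\
{\it Step 3. The winding number at the scale $\rho$.} On compact subsets of $\{|z|>4\}$ the maps $\rho^{-2}\varphi(\rho z)$ converge in $C^2$ to the reduced map $\Phi(z)=G_1(z,W(z))$ of $G$. For $z=Te^{i\theta}$ the function $W$ is the solution of the real linear equation
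$$W+T^{-1}\hat\alpha_3'e^{i\theta}\,\overline W=-\hat\alpha_3e^{2i\theta}-T^{-1}\hat b_2e^{i\theta}\ .$$
Thus $W$ is a smooth function of $(\theta,T^{-1})$, including the value $T^{-1}=0$.

Suppose first that $\hat A\neq0$. As $T\to\infty$ we obtain
$$T^{-1}e^{-i\theta}\,\Phi(Te^{i\theta})\ \longrightarrow\ \hat\alpha_1+\hat\alpha_2e^{-2i\theta}-\hat\alpha_3e^{2i\theta}$$
in $C^2$ as functions of $\theta$, and the limit is not identically zero. Fix $T>4$ so large that the left hand side lies in an open $C^2$ neighborhood of the limit to which Corollary \ref{trig} applies. Since $\varphi$ has finitely many zeros, we can choose radii $T'\to T$ such that $\varphi$ does not vanish on $|z|=T'\rho$. Eventually the loop $e^{-i\theta}\varphi(T'\rho e^{i\theta})$ has winding number at most $2$. So the winding number of $\varphi$ on the circle $|z|=T'\rho$ is at most $3$.

Suppose now that $\hat A=\hat A'=0$. Then $W=-\hat b_2/\bar z$ and
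$$\Phi(Te^{i\theta})=\hat b_1-\hat b_2e^{2i\theta}\not\equiv0\ .$$
The same argument, with any $T>4$, shows that the winding number of $\varphi$ on $|z|=T'\rho$ is at most $2$.

In both cases the indices of the zeros of $\varphi$ in the annulus $T'\rho<|z|<s$ add up to at least $p-3$. Therefore $N_+\geq p-3$.
\end{proof}

\begin{co}\label{highdim}
Let $n\geq4$. For all integers $\delta$ and $N$ there is a polynomial vector field $f$ on $\R^n$ with a single zero such that $\ind(f)=\delta$ and $\nu_r(f)\geq N$ for $2\leq r\leq\infty$.
\end{co}

\begin{proof}
Take $f=f_{p,q}\times\id$ with $p-q=\delta$ and $q$ large, and use Remark \ref{product}.
\end{proof}

\subsection{Dimension three}

In $\R^3$ we replace the two planes by a multiple line on a quadratic cone. Fix integers $r\geq2$ and $N\geq1$, and write
$$m:=r+1=2d+\iota\ ,\qquad \iota\in\{0,1\}\ ,\qquad e:=d+\iota\ .$$
Then $d\geq1$ and $2\leq e\leq r\leq 2d$. Choose smooth functions $U$, $V$ supported in $[-1,1]$ such that the path
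$$\gamma(s):=\big(s^m+U(s),\ s^{2d+2}+V(s)\big)$$
avoids the origin, and its argument increases by more than $2\pi(N+m+2)$ on $[-1,1]$. Put
$$\ell:=2d\ ,\qquad k_1:=m\ell-d\ ,\qquad k_2:=(d+1)(2\ell-1)\ ,$$
and define
$$F(x,y,t):=\Big(x^2-yt,\ \ x^\iota y^d+t^{k_1}U(x/t^\ell),\ \ y^{d+1}+t^{k_2}V(x/t^\ell)\Big)\ .$$
The terms containing $U$ and $V$ are defined to be $0$ for $t=0$.

\begin{lm}\label{F}
The map $F$ has the following properties:
\begin{enumerate}
\item It is of class $C^r$, and the terms containing $U$ and $V$ have vanishing $r$-jets at the origin.
\item Its only zero is the origin, and $\ind(F)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) We have $k_1-r\ell=d>0$ and $k_2=4d^2+3d-1>r\ell$. Hence, for $t\neq0$, any derivative of order at most $r$ of one of the two terms is a positive power of $t$ times a compactly supported smooth function of $x/t^\ell$. All these derivatives extend continuously by $0$ to $t=0$.
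\\ \\
(2) For $t=0$ we have $F=(x^2,x^\iota y^d,y^{d+1})$. For $t\ne0$ the cone $x^2=yt$ is parameterized by $x=st^\ell$, $y=s^2t^{2\ell-1}$, and on it
\begin{equation}\label{oncone}
(F_2,F_3)=\big(t^{k_1}\gamma_1(s),\ t^{k_2}\gamma_2(s)\big)\neq0\ .
\end{equation}
So the origin is the only zero. Since $\ell$ is even,
$$F(x,-y,-t)=\big(F_1,\ (-1)^dF_2,\ (-1)^{d+1}F_3\big)(x,y,t)\ .$$
The symmetry of the source preserves the orientation and that of the target reverses it. Hence $\ind(F)=-\ind(F)$.
\end{proof}

The following rigidity statement says that no non-trivial perturbation by terms of lower degree keeps a line of multiplicity $m$.

\begin{lm}\label{rigid}
Let $c\in\R$, and let $E\in\R[x,y,t]$ have total degree less than $e$ and degree at most $1$ in $x$. Put $G_2:=x^\iota y^d+E$ and
$$P(x,t):=t^d\,G_2\big(x,(x^2+c)/t,t\big)\ .$$
Then $P$ is a polynomial, monic of degree $m$ in $x$. If $(c,E)\neq0$, then for all but finitely many $t$ the roots of $P(\cdot,t)$ have multiplicities at most $r$.
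\end{lm}

\begin{proof}
A monomial $x^\alpha y^\beta t^\mu$ of $E$ contributes $x^\alpha(x^2+c)^\beta t^{d-\beta+\mu}$ to $P$, and $\alpha+\beta+\mu\leq d+\iota-1$. Hence $P$ is a polynomial. The contribution has degree at most $m-2$ in $x$ and is divisible by $t$, with one exception: the monomial $y^d$, when $\iota=1$. Let $\lambda$ be the coefficient of $y^d$ in $E$, so that $\lambda=0$ if $\iota=0$. Then $P$ is monic of degree $m$, the coefficient of $x^{m-1}$ is the constant $\lambda$, and
$$P(x,0)=(x^\iota+\lambda)(x^2+c)^d\ .$$

Suppose that $P(\cdot,t)$ has a root of multiplicity $m=r+1$ for infinitely many $t$. Then $P=(x+\lambda/m)^m$ identically. Setting $t=0$ we see that $x^2+c$ has the double root $-\lambda/m$, so $c=\lambda=0$ and $P=x^m$. Therefore $E$ vanishes on the cone $x^2=yt$ and is divisible by $x^2-yt$. As its degree in $x$ is at most $1$, we get $E=0$.
\end{proof}

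\begin{thry}\label{three}
The $C^r$ vector field $F$ satisfies $\ind(F)=0$ and $\nu_r(F)\geq N$.
\end{thry}

\begin{proof}
Consider a sequence of regular maps $g=(g_1,g_2,g_3)$ converging to $F$ in $C^r$ on a ball. We show that, along a subsequence, $g$ has at least $N$ zeros.
\\ \\
{\it Step 1. The center and the scale.} The form $x^2-yt$ is non-degenerate, so $g_1$ has a critical point $a$ with $a\to0$. Adding a very small constant to $g_1$ changes neither $a$ nor the number of zeros. Hence we may suppose that $c:=g_1(a)\ne0$. Put $h(\xi):=g(a+\xi)$, so that $h\to F$ in $C^r$ on a smaller ball.

Next we subtract from $h_2$ a multiple $Kh_1$, where $K$ is a polynomial of degree at most $e-3$ (and $K=0$ if $e=2$). We choose $K$ so that the Taylor polynomial of order $e-1$ of $h_2-Kh_1$ at $0$ contains no monomial divisible by $x^2$. This is a square linear system for the coefficients of $K$. For $h_1=x^2-yt$ it is unitriangular with respect to the degree in $x$, and its right hand side tends to $0$. So it is eventually solvable, and $K\to0$. The replacement does not change the zeros of $h$, their non-degeneracy, or the limit $F$.

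We now have
$$h_1=x^2-yt+c+R_1\ ,\qquad h_2=x^\iota y^d+\sum_{k<e}E_k+R_2\ .$$
Here $E_k$ is a form of degree $k$, of degree at most $1$ in $x$. The $1$-jet of $R_1$ and the $(e-1)$-jet of $R_2$ vanish at $0$. Put
$$\rho:=|c|^{1/2}+\sum_{k<e}\|E_k\|^{1/(e-k)}\ ,$$
so that $\rho>0$ and $\rho\to0$.

We have $D^2R_1\to0$ uniformly. By Lemma \ref{F}, $D^eR_2\to0$ uniformly on any sequence of balls shrinking to the origin. All derivatives of order at most $r$ remain bounded. Hence, along a subsequence,
$$\rho^{-2}h_1(\rho\,\xi)\to x^2-yt+\hat c\ ,\qquad \rho^{-e}h_2(\rho\,\xi)\to x^\iota y^d+\hat E$$
in $C^r$ on compact sets. The pair $(\hat c,\hat E)$ is non-zero and satisfies the hypotheses of Lemma \ref{rigid}. Let $P$ be the associated polynomial.
\\ \\
{\it Step 2. Reduction to a trapezoid.} Given $\eta>0$, Lemma \ref{F} provides $t_0\in(0,1)$ such that eventually $|D^eR_2|\leq\eta$ on the ball of radius $3t_0$. Let $C\geq2$ be a constant, and consider the region
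$$|x|\leq t\ ,\qquad C\rho\leq t\leq t_0\ .$$
For $|y|\leq2t$ we have $\partial h_1/\partial y=-t(1+o(1))$. So the equation $h_1=0$ has a unique solution $y(x,t)\in[-2t,2t]$, and
$$|y(x,t)-x^2/t|\leq\big(C^{-2}+o(1)\big)\,t\ ,$$
uniformly in the region. Let $\varphi=(\varphi_2,\varphi_3)$ be the restriction of $(h_2,h_3)$ to this graph. Its zeros are non-degenerate and give zeros of $g$.

On the lateral sides $x=\pm t$ we obtain
$$\varphi_2=(\pm1)^\iota\,t^e\big(1+O(C^{-1})+O(\eta)+o(1)\big)\ ,$$
with implied constants depending only on $r$. We fix $\eta$ small and $C$ large, so that eventually $\varphi_2\neq0$ on both sides. Along each side the argument of $\varphi$ then changes by less than $\pi$.
\\ \\
{\it Step 3. The two bases.} On the outer base $t=t_0$ the map $\varphi$ converges uniformly to the path (\ref{oncone}), where $s$ runs through an interval containing $[-1,1]$. On each of the two half-lines $|s|\geq1$ the path $\gamma$ stays in a quadrant, and a positive diagonal scaling preserves the quadrants. Hence the argument of $\varphi$ eventually increases along the outer base by more than
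$$2\pi(N+m+2)-3\pi\ .$$

By Lemma \ref{rigid} we can fix $T>C$ such that all roots of $P(\cdot,T)$ have multiplicities at most $r$. Choose $T'\to T$ such that $\varphi$ has no zero on the inner base $t=T'\rho$. The functions
$$x\mapsto\rho^{-e}\varphi_2(\rho xT'/T,\ T'\rho)$$
converge in $C^r$ on $[-T,T]$ to $T^{-d}P(x,T)$. By Lemma \ref{rolle}, $\varphi_2$ eventually has at most $m$ zeros on the inner base. So the argument of $\varphi$ changes there by at most $(m+1)\pi$.

Adding the contributions of the four sides, we see that the winding number of $\varphi$ along the boundary of the trapezoid $|x|\leq t$, $T'\rho\leq t\leq t_0$ has absolute value greater than
$$N+m+2-\frac{m+6}{2}\ \geq\ N\ .$$
Thus $g$ has at least $N$ zeros.
\end{proof}

Together with Remark \ref{product} this proves:

\begin{co}
For all integers $n\geq3$ and $r\geq2$ there is a vector field of class $C^r$ on $\R^n$ with an isolated zero of index $0$ which cannot be removed by $C^r$-small perturbations.
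\end{co}

\section{Examples}

\subsection{Removal by a homotopy}

Coffman and Lebl \cite{CL} ask the following. Let $f$ be a smooth map with an isolated zero for which there is no topological obstruction to removal; for vector fields this means index $0$. Is there a smooth homotopy $H(\xi,\tau)$ with $H(\cdot,0)=f$ such that $H(\cdot,\tau)$ has no zero in a fixed neighborhood of this point for $\tau>0$?

\begin{co}
For the quartic map
$$f_{4,4}(z,w)=(zw+z^4+w^4,\ \bar zw)$$
no such homotopy exists, even of class $C^2$.
\end{co}

\begin{proof}
If $H$ is of class $C^2$, then $H(\cdot,\tau)\to f_{4,4}$ in $C^2$ on a closed ball around $0$ as $\tau\to0$. But $\nu_2(f_{4,4})=2$.
\end{proof}

\begin{rem}
A linear change in the target does not affect $\nu_r$. It transforms $f_{p,q}$ into the vector field
$$\dot z=\bar zw\ ,\qquad\dot w=\overline{zw+z^p+w^q}\ ,$$
which is divergence free. So the phenomenon also occurs for volume preserving flows.
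\end{rem}

\subsection{Vector fields on closed manifolds}

\begin{co}
Let $M$ be a closed connected manifold of dimension $n\geq4$, and let $N\geq1$. There is a smooth vector field $X$ on $M$ with exactly one zero such that:
\begin{enumerate}
\item For every $\alpha<1$, $X$ is a $C^{1,\alpha}$-limit of vector fields with exactly $|\chi(M)|$ zeros, all non-degenerate.
\item Every vector field with non-degenerate zeros which is sufficiently $C^2$-close to $X$ has at least $N$ zeros.
\end{enumerate}
\end{co}

\begin{proof}
On a coordinate ball take the field given by Corollary \ref{highdim} for $\delta=\chi(M)$. Its index equals the Euler characteristic, so by Hopf's theorem it extends to $M$ without further zeros. Now apply Proposition \ref{holder}, Remark \ref{basic} and Corollary \ref{highdim}.
\end{proof}

In particular, when $\chi(M)=0$, a field with a single zero can be a $C^1$-limit of nowhere vanishing fields and still have a whole $C^2$ neighborhood consisting of fields with zeros.

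\subsection{Fixed points of diffeomorphisms}

For all the fields $f$ constructed above the eigenvalues of $Df(0)$ belong to $\{0,1\}$. Hence $\id+f$ is a local diffeomorphism at the origin. The fixed points of a map $S$ are the zeros of $S-\id$, so we obtain:

\begin{co}
Let $n\geq4$ and $N\geq1$. There is a polynomial local diffeomorphism of $(\R^n,0)$ with an isolated fixed point of Lefschetz index $0$ such that every sufficiently $C^2$-close map has a fixed point near $0$, and at least $N$ of them if they are non-degenerate. For $n=3$ and every integer $r\geq2$ there is a local diffeomorphism of class $C^r$ with the same property in the $C^r$ topology.
\end{co}

\end{document}
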